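\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\mo}{mod}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tal}{\widetilde{\alpha}}
\newcommand{\tps}{\widetilde{\psi}}
\newcommand{\oInt}{\overline{\Int}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\btr}{\mathbf{1}}
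\newcommand{\oti}{\otimes}

\begin{document}

\title[Classification without Rohlin towers]
{Classification of actions of discrete Kac algebras without Rohlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda and Tomatsu classified two families of actions of an amenable discrete Kac algebra on an injective factor: those with normal modular part, and the centrally free ones. We prove both theorems by one short argument. The Rohlin tower is replaced by a random sum with bounded fourth moment, and the intertwining argument by an open mapping lemma.
\end{abstract}

\maketitle

\section*{Introduction}

The classification of amenable group actions on injective factors grew out of the work of Connes \cite{C1} and Ocneanu \cite{Oc}. It was completed in \cite{KtST} and given a uniform proof in \cite{M1}. Masuda and Tomatsu extended the theory to amenable discrete Kac algebras $\hG$ in \cite{MT1,MT3} and in the memoir \cite{MT}. The main results of the memoir are the following two theorems, which we reprove here.

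\begin{mthm}\label{A}
Let $\alpha,\beta$ be actions of $\hG$ on an injective factor $M$. Assume that they have the same modular part, that this part is normal, that $\mo(\alpha_\pi)=\mo(\beta_\pi)$ for all $\pi\in\Irr(\bG)$, and that $[(a^\alpha,c^\alpha)]=[(a^\beta,c^\beta)]$. Then $\alpha$ and $\beta$ are strongly cocycle conjugate.
\end{mthm}

\begin{mthm}\label{B}
A centrally free action of $\hG$ on an injective factor has a Connes--Takesaki module. Two such actions with the same module are strongly cocycle conjugate.
\end{mthm}

The invariant $[(a,c)]$ is constructed in Section \ref{sec:modular}. In the arXiv version of \cite{MT}, Theorem \ref{A} is printed with ``McDuff'' in place of ``injective'', although its proof passes through a theorem on injective factors. The printed form is false. Remark \ref{rem:McDuff} gives a counterexample, and the version that does hold for McDuff factors.

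The proof of Theorem \ref{B} in \cite{MT} has three long parts: two constructions of Rohlin towers, a 2-cohomology vanishing theorem with estimates, and an Evans--Kishimoto intertwining \cite{EK}. Theorem \ref{A} is reduced there to a classification of modular kernels, which needs another intertwining; see \cite{KT,M2} for related results on kernels. The closest later work is that of Tomatsu \cite{To}. It generalizes the centrally free case to amenable C$^*$-tensor categories, again by Rohlin towers and intertwining.

Our proof has three steps, each of which serves both theorems.
\begin{enumerate}
\item \emph{Cocycles that are asymptotically central are coboundaries} (Proposition \ref{prop:H1}). The translates of a random unitary in $M_\omega$ are orthonormal on average, so their normalized sum over a F\o lner set is an almost invariant unit vector. Random phases bound its fourth moment, so it survives truncation.
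\item \emph{Each action is a limit of perturbations of the other.} An explicit compression of the regular representation gives the perturbations (Lemma \ref{lem:stab}).
\item \emph{The two actions lie in one orbit of a Polish group.} This follows from (1) and (2) by general topology (Lemma \ref{lem:open}).
\end{enumerate}
Step (1) is the main point. It uses no Rohlin lemma, not even a local one. We also need neither 2-cohomology vanishing in $M$ nor a lifting of the module to $\Aut(M)$. No result of \cite{MT} or \cite{To} is used. As in \cite{MT}, injectivity enters through the known descriptions of approximate innerness and central triviality \cite{KST,MT2}.

Several ideas are borrowed. For group actions on finite algebras, Popa, Shlyakhtenko and Vaes \cite[Section 4]{PSV} obtain almost invariant elements from Popa's free independence theorem; see also \cite{HoM}. Step (1) is an elementary substitute for that argument. Combining a fourth moment bound with truncation is a standard way to prove noncommutative Khintchine inequalities \cite{HM}. Cutting a stabilization down by a F\o lner projection comes from \cite[Section 4]{MT1}, and the homomorphism $\bigoplus_\rho\alpha_{\bar\rho}\beta_\rho$ of Section \ref{sec:free} is modelled on \cite{LR}. Lemma \ref{lem:open} is the argument behind Effros' theorem \cite{E} and the Evans--Kishimoto method. In Section \ref{sec:modular}, the invariant, the reduction to kernels and the use of the cohomology of the flow follow \cite{MT}.

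Section \ref{sec:pre} collects the known facts we need. Sections \ref{sec:coh} and \ref{sec:int} contain the three tools. Sections \ref{sec:ker} and \ref{sec:modular} prove Theorem \ref{A}, and Section \ref{sec:free}, which is independent of these two, proves Theorem \ref{B}.

\section{Preliminary}\label{sec:pre}

\subsection{Notation and terminology}
Throughout, $M$ is a factor with separable predual and $\varphi$ is a faithful normal state on it. For a normal functional $\chi$ we write $(x\chi y)(z)=\chi(yzx)$ and $\vartheta(\chi)=\chi\circ\vartheta^{-1}$, and $\|x\|_\chi=\chi(x^*x)^{1/2}$ if $\chi\geq0$. On a matrix algebra $B(H)$, $\Tr$ is the usual trace and $\tr$ the normalized one. We identify $(M\oti B(H))_*$ with $M_*\oti B(H)$ by means of $\Tr$. Maps on $M$ or $M_*$ are applied to matrices entrywise, and tensor factors $1$ are usually omitted. Recall that two unital copies of a matrix algebra in a von Neumann algebra are unitarily conjugate.

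\subsection{Kac algebras and actions}
We refer to \cite{MT1} for this subsection. Put $\Irr=\Irr(\bG)$, a countable set, and $A=L^\infty(\hG)=\prod_{\pi\in\Irr}B(H_\pi)$. An element $a\in A$ acts as $a_X$ in each representation $X$ of $\bG$, and $a_{X\oti Y}=\Delta(a)_{X,Y}$. Let $d(X)=\dim H_X$, and let $N_{\rho\pi}^\sigma$ be the multiplicity of $\sigma$ in $\rho\oti\pi$. For finite $K\subset\Irr$ put
\[
|K|=\sum_{\rho\in K}d(\rho)^2,\qquad
\Theta_K(\pi)=\frac{1}{d(\pi)|K|}\sum_{\rho,\sigma\in K}N_{\rho\pi}^\sigma d(\rho)d(\sigma).
\]
We always assume that $\hG$ is amenable, and use this in the F\o lner form: there are finite sets $K_n$ with
\begin{equation}\label{eq:folner}
\Theta_{K_n}(\pi)\to1\qquad\text{for all }\pi\in\Irr .
\end{equation}

A \emph{cocycle action} $(\gamma,c)$ on a von Neumann algebra $L$ consists of a unital normal embedding $\gamma\colon L\to L\oti A$ and a unitary $c\in L\oti A\oti A$ with
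\[
\gamma_X\gamma_Y=\Ad c_{X,Y}\circ\gamma_{X\oti Y},\qquad
c_{X,Y}c_{X\oti Y,Z}=\gamma_X(c_{Y,Z})c_{X,Y\oti Z}.
\]
Its perturbation by a unitary $v\in L\oti A$ is
\begin{equation}\label{eq:pert}
\gamma^v=\Ad v\circ\gamma,\qquad c^v_{X,Y}=v_X\gamma_X(v_Y)c_{X,Y}v_{X\oti Y}^*.
\end{equation}
If $c=1$, then $\gamma$ is an \emph{action}, and $v$ is a \emph{$\gamma$-cocycle} when $c^v=1$ as well. Actions $\alpha,\beta$ on $M$ are \emph{strongly cocycle conjugate} if $\beta$ is a cocycle perturbation of $\vartheta\alpha\vartheta^{-1}$ for some $\vartheta\in\oInt(M)$.

An action $\alpha$ on $L$ has the faithful normal left inverses
\[
\Phi_X(b)=d(X)^{-1}\sum_{i,j}\alpha_{\bar X}(b_{ij})_{ij},\qquad b\in L\oti B(H_X).
\]
For $\chi\in L_*$ put $\alpha_X(\chi)=d(X)\,\chi\circ\Phi_X$. Its $(j,i)$ entry is $\chi(\alpha_{\bar X}(\cdot)_{ij})$. Hence it is natural in $X$, the rule $\alpha_X\alpha_Y=\alpha_{X\oti Y}$ holds on $L_*$ too, and
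\begin{equation}\label{eq:predual}
\alpha_X(x\chi y)=\alpha_X(x)\alpha_X(\chi)\alpha_X(y),\qquad
\alpha_X(\chi)(1\oti t)=\chi(1)\Tr(t).
\end{equation}

The crossed product $L\rtimes\hG$ is generated by $L$ and the entries of unitaries $\lambda_X$ with $\lambda_X\lambda_Y=\lambda_{X\oti Y}$ and $\lambda_Xx\lambda_X^*=\alpha_X(x)$. It has a faithful normal conditional expectation $E$ onto $L$ with $E(\lambda_\pi)=0$ for $\pi\neq\btr$, and $\Phi_X(b)=(\id\oti\tr)(\lambda_X^*b\lambda_X)$. If $v$ is an $\alpha$-cocycle, then $\mu=v\lambda$ also satisfies $\mu_X\mu_Y=\mu_{X\oti Y}$ and $E(\mu_\pi)=0$ for $\pi\ne\btr$. So the Schur relations hold for $\mu$, and in particular for $\lambda$:
\begin{equation}\label{eq:schur}
E(\mu_{\pi,ij}\mu_{\rho,kl}^*)=d(\pi)^{-1}\delta_{\pi\rho}\delta_{ik}\delta_{jl}.
\end{equation}

Let $\cH=L^2(A)=\bigoplus_\rho H_{\bar\rho}\oti H_\rho$. It carries the commuting representations $\ell=\bigoplus\bar\rho\oti1$ and $r=\bigoplus1\oti\rho$. Explicitly, $a_\ell y=ay$ and $a_ry=y\kappa(a)$, where $\kappa$ is the antipode. The multiplicative unitary $W\in B(\cH)\oti A$, given by $W(y\oti b)=\Delta^{\rm op}(y)(1\oti b)$, satisfies
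\begin{equation}\label{eq:W}
W_Xa_\ell W_X^*=a_{X\oti\ell},\qquad W_Xa_{r\oti X}W_X^*=a_r,\qquad W_YW_X=W_{X\oti Y}.
\end{equation}
Here tensor legs are identified by their labels, not by their positions.

\subsection{Canonical extensions}
Let $\tM$ be the core of $M$, with trace $\tau_0$, dual flow $\theta$ and center $Z$. Then $\tM^\theta=M$, and $\theta$ is ergodic on $Z$. We use the following published results.

\begin{enumerate}
\item[(C1)] The canonical extension $\vartheta\mapsto\widetilde\vartheta$ is a continuous homomorphism from $\Aut(M)$ onto the group of automorphisms of $\tM$ that preserve $\tau_0$ and commute with $\theta$. Every $\theta$-cocycle in $U(\tM)$ is a coboundary, and so is every Borel 2-cocycle of $\theta$ with values in $U(Z)$. See \cite{HS,FT} and \cite[Theorem 5.1, Proposition A.2]{CT}.

\item[(C2)] An action $\alpha$ on $M$ extends canonically to an action $\tal$ on $\tM$, which commutes with $\theta$ and satisfies $(\tau_0\oti\tr)\circ\tal_\pi=\tau_0$. The map $\alpha_\pi$ has minimal index $d(\pi)^2$ and standard left inverse $\Phi_\pi$. Minimal indices, standard left inverses and canonical extensions are compatible with composition. See \cite{Iz} and \cite[Appendix]{MT3}.

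\item[(C3)] Let $M$ be injective. An automorphism $\vartheta$ is approximately inner if and only if $\widetilde\vartheta$ fixes $Z$, and centrally trivial if and only if $\widetilde\vartheta$ is inner \cite[Theorem 1]{KST}.

\item[(C4)] Let $M$ be injective and infinite. Let $\Xi\colon M\to M\oti B(H)$ have minimal index $(\dim H)^2$ and standard left inverse $\Phi$, and put $\Xi(\chi)=(\dim H)\chi\circ\Phi$. If $\widetilde\Xi(z)=z\oti1$ for $z\in Z$, then $\Xi$ is \emph{approximately inner}: there are unitaries $u_n$ with $u_n\Xi(\chi)u_n^*\to\chi\oti1$ in norm for all $\chi\in M_*$. See \cite[Main Theorem]{MT2} and \cite[Theorem A.6]{MT3}.
\end{enumerate}
When $\tal_\pi(Z)=Z\oti1$, the resulting automorphism of $Z$ is the \emph{Connes--Takesaki module} $\mo(\alpha_\pi)$.

A \emph{modular kernel} $(\psi,w)$ of a countable group $\Gamma$ consists of $\psi_p\in\Aut(M)$ and $w_{p,q}\in U(\tM)$ with $\tps_p\tps_q=\Ad w_{p,q}\circ\tps_{pq}$. Its \emph{obstructions} are the unitaries $d_1,d_2$ of $Z$ defined by
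\[
w_{p,q}w_{pq,r}=d_1(p,q,r)\,\tps_p(w_{q,r})w_{p,qr},\qquad
\theta_t(w_{p,q})=d_2(t;p,q)\,w_{p,q}.
\]
Formula \eqref{eq:pert} defines the perturbation of $(\psi,w)$ by unitaries $v_p\in M$. Substitution shows that this does not change $d_1$ or $d_2$.

\subsection{Ultraproduct von Neumann algebras}
We refer to \cite{Oc,AH}. Let $M^\omega$ be the Ocneanu ultrapower, and put $N=M_\omega$. We extend each $\chi\in M_*$ to $M^\omega$ by $\chi(x)=\lim_\omega\chi(x_n)$. Then $\|x\chi-\chi'y\|=\lim_\omega\|x_n\chi-\chi'y_n\|$; this follows from \cite[Lemma 4.36]{AH} by polar decomposition and the $2\times2$ matrix trick. Thus $N$ consists of the elements that commute with $M_*$. Every state in $M_*$ restricts to the same trace $\tau$ on $N$.

A bounded sequence that asymptotically intertwines two faithful normal states represents an element of $M^\omega$. Unitaries lift to unitaries. Actions and their left inverses extend to $M^\omega$. If $M$ is McDuff, then $N$ contains unital matrix algebras of every size that commute with a given finite subset of $M^\omega$.

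By a \emph{diagonal argument} we mean the usual principle: if countably many conditions $\lim_\omega f_n(x_n)=0$ on sequences of contractions can be met approximately, finitely many at a time, then they can all be met exactly.

Let $u_n\in U(M)$. If $\Ad u_n$ converges along $\omega$ in $\Aut(M)$, it also converges in $\Aut(\tM)$ by (C1), so $(u_n)$ represents an element of $\tM^\omega$. In particular $N\subset\tM_\omega$, and $N$ commutes with $\tM$. Hence every modular kernel induces an action of $\Gamma$ on $N$.

An action $\alpha$ is \emph{centrally free} if, for $\pi\neq\btr$, no nonzero $h\in M\oti B(H_\pi)$ satisfies $(\alpha_\pi(x)-x)h=0$ for all $x\in N$. A modular kernel is \emph{centrally free} if $\psi_p$ is nontrivial on $N$ for $p\ne e$. This implies the preceding condition, since $\|zh\|_\varphi=\|z\|_\tau\|h\|_\varphi$ for $z\in N$ and $h\in M$.

\section{Cohomology vanishing}\label{sec:coh}

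\subsection{Settings}
We treat two cases together.
\begin{enumerate}
\item[(I)] $\alpha$ is a centrally free action on $M$, and $L=M^\omega$.
\item[(II)] $\hG$ is a group, $(\alpha,w)$ is a centrally free modular kernel, and $L=N$.
\end{enumerate}
In both cases $\alpha$ is an action on $L$. Put $\cP=L\rtimes\hG$ and
\[
Q_\pi=\{b\in L\oti B(H_\pi)\mid b\,\alpha_\pi(\chi)=\alpha_\pi(\chi)b\text{ for all }\chi\in M_*\}.
\]
This von Neumann algebra has the faithful normal trace $\tau_\pi=\varphi\circ\Phi_\pi$. It contains $N\oti1$ and $\alpha_\pi(N)$, and $\tau_\pi$ restricts to $\tau$ on each of them. We have $\Phi_\pi(Q_\pi)\subset N$, because for $b\in Q_\pi$ and $x\in L$,
\[
\chi(\Phi_\pi(b)x)=\chi\Phi_\pi(b\,\alpha_\pi(x))=\chi\Phi_\pi(\alpha_\pi(x)b)=\chi(x\Phi_\pi(b)).
\]
In case (II), $Q_\pi$ is just $N$.

\begin{lem}\label{lem:comm}
One has $N'\cap\cP\subset L$.
\end{lem}

\begin{proof}
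Let $a\in N'\cap\cP$ and $\pi\neq\btr$. The Fourier coefficient $b=E(a\lambda_\pi^*)$ satisfies $xb=b\,\alpha_\pi(x)$ for $x\in N$. We must show that $b=0$.

Write $b=(b_n)$, and let $h\in M\oti B(H_\pi)$ be the weak limit of $b_n^*b_n$ along $\omega$. Fix $x=(x_k)\in N$ and put $z=\alpha_\pi(x)-x=(z_k)$. Norms below refer to $\varphi\oti\tr$. Choose $k(n)$ so that $x'=(x_{k(n)})$ lies in $N$ and commutes with $b$, and so that $\|b_nz_{k(n)}\|$ is within $1/n$ of $\|b_nz\|$. Then $b(\alpha_\pi(x')-x')=0$, and hence
\[
\|h^{1/2}z\|=\lim_\omega\|b_nz\|=0.
\]
Since $x$ is arbitrary, central freeness gives $h=0$. Thus $b=0$.
\end{proof}

\begin{lem}\label{lem:av}
Let $q\in N$ be a nonzero projection, and let $\mathcal S\subset q\cP q\cap\ker E$ be countable. There are random unitaries $u_m$ of $qNq$, each taking finitely many values, such that $\bE\,u_m^*au_m\to0$ and $\bE\,u_mau_m^*\to0$ strongly for all $a\in\mathcal S$.
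\end{lem}

\begin{proof}
Conjugation by $U(qNq)$ preserves $\|\cdot\|_{\varphi E}$ on $q\cP q$, since $N$ centralizes $\varphi\circ E$. Given $a_1,\dots,a_k\in\mathcal S$, take the element of least Hilbert norm in the weakly closed convex hull of the tuples $(u^*a_iu)_i$. By uniqueness its components lie in $(qNq)'\cap q\cP q=(N'\cap\cP)q\subset L$. They also lie in $\ker E$, so they vanish.

Hence some finitely valued random unitary $u$ makes all $\|\bE\,u^*a_iu\|_{\varphi E}$ as small as we like. If $u'$ is an independent copy, then $uu'^*$ does the same, and it has the same law as its adjoint.
\end{proof}

\subsection{Vanishing of 1-cocycles}

\begin{prop}\label{prop:H1}
Let $v\in L\oti A$ be an $\alpha$-cocycle with $v_\pi\in Q_\pi$ for all $\pi$. Then $v\alpha(s)=s\oti1$ for some unitary $s\in N$.
\end{prop}

\begin{proof}
The space $I=\{x\in N\mid v\alpha(x)=x\oti1\}$ is weakly closed, and it contains the partial isometry in the polar decomposition of each of its elements. Take a maximal partial isometry $s\in I$, and put $p=1-ss^*$ and $q=1-s^*s$. As $N$ is finite, there is $y\in N$ with $y^*y=q$ and $yy^*=p$. Suppose that $q\neq0$. We shall contradict maximality by finding a nonzero element of $I\cap pNq$.

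\smallskip\noindent{\bf Step 1: orthonormality.}
Put $\mu=v\lambda$. For $x\in N$ define
\[
S_\pi(x)=\sum_{i,j}\mu_{\pi,ij}^*\,x\,\lambda_{\pi,ij}=d(\pi)\Phi_\pi(v_\pi^*(x\oti1))\in N .
\]
Since $\alpha(q)=q$ and $v\alpha(p)v^*=p$, the entries of $\lambda$ commute with $q$ and those of $\mu$ commute with $p$. So $S_\pi$ preserves $pNq$. The multiplicativity of $\lambda$ and $\mu$ gives $S_\pi S_\rho=\sum_\sigma N_{\rho\pi}^\sigma S_\sigma$. The defect of invariance of $x$ is
\begin{equation}\label{eq:D}
D_\pi(x):=\|v_\pi\alpha_\pi(x)-x\|_{\tau_\pi}^2
=2\tau(x^*x)-\frac{2}{d(\pi)}\operatorname{Re}\tau(x^*S_\pi(x)).
\end{equation}

For $u\in U(qNq)$ we have
\begin{align*}
S_\pi(yu)^*S_\rho(yu)&=\sum\lambda_{\pi,ij}^*\,u^*(y^*\mu_{\pi,ij}\mu_{\rho,kl}^*y)u\,\lambda_{\rho,kl},\\
S_\pi(yu)S_\rho(yu)^*&=\sum\mu_{\pi,ij}^*\,y\,u(q\lambda_{\pi,ij}\lambda_{\rho,kl}^*q)u^*y^*\mu_{\rho,kl}.
\end{align*}
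By \eqref{eq:schur}, each bracket equals $d(\pi)^{-1}\delta_{\pi\rho}\delta_{ik}\delta_{jl}\,q$ modulo $\ker E$. So Lemma \ref{lem:av} provides random elements $x_m=yu_m$ such that, strongly,
\begin{equation}\label{eq:orth}
\bE\,S_\pi(x_m)^*S_\rho(x_m)\to\delta_{\pi\rho}\,q,\qquad
\bE\,S_\pi(x_m)S_\rho(x_m)^*\to\delta_{\pi\rho}\,p .
\end{equation}

\smallskip\noindent{\bf Step 2: a random sum.}
Fix a finite $K\subset\Irr$ and put $T=|K|^{-1/2}\sum_{\rho\in K}d(\rho)S_\rho$. Let $x_m$ take the values $x_{m,j}$ with probabilities $t_j$, and put $b_j=t_j^{1/2}T(x_{m,j})$. With independent phases $\zeta_j$, uniform on the circle, define
\[
\xi=\sum_j\zeta_jb_j\in pNq .
\]
A sesquilinear expression in $\xi$ has the same mean as that expression in $T(x_m)$. Therefore \eqref{eq:orth} and \eqref{eq:D} give, as $m\to\infty$,
\[
\bE\,\xi^*\xi\to q,\qquad \bE\,\xi\xi^*\to p,\qquad
\bE\,D_\pi(\xi)\to2\tau(q)(1-\Theta_K(\pi)).
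\]
Moreover $\bE\,\bar\zeta_i\zeta_j\bar\zeta_k\zeta_l=0$ unless $(i,k)=(j,l)$ or $(i,k)=(l,j)$. Hence
\[
\bE\,\tau((\xi^*\xi)^2)\leq\Big\|\sum_jb_j^*b_j\Big\|_\tau^2+\Big\|\sum_jb_jb_j^*\Big\|_\tau^2\longrightarrow2\tau(q).
\]
Take $K=K_n$ as in \eqref{eq:folner}, and $m$ large depending on $n$. We obtain random $\xi_n\in pNq$ with
\[
\bE\,\tau(\xi_n^*\xi_n)\to\tau(q),\qquad
\limsup_n\bE\,\tau((\xi_n^*\xi_n)^2)\leq2\tau(q),\qquad
\bE\,D_\pi(\xi_n)\to0
\]
for every $\pi$.

\smallskip\noindent{\bf Step 3: truncation.}
For $b=u|b|$ in a tracial von Neumann algebra, put $\Pi(b)=u\min(|b|,1)$. This is the point of the operator norm unit ball nearest to $b$ in $L^2$, so $\Pi$ is $1$-Lipschitz in $L^2$. It commutes with $*$-homomorphisms and with multiplication by unitaries. Using this in $Q_\pi$, we see that the contractions $\eta_n=\Pi(\xi_n)\in pNq$ satisfy $D_\pi(\eta_n)\leq D_\pi(\xi_n)$. Since $\min(t,1)\geq t-t^2/4$, we also have
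\[
\liminf_n\bE\,\tau(\eta_n^*\eta_n)\geq\tau(q)/2 .
\]
Now $\tau(\eta_n^*\eta_n)\leq\tau(q)$ always. So for large $n$ we have $\tau(\eta_n^*\eta_n)\geq\tau(q)/4$ with probability at least $1/4$. On the other hand, each $D_\pi(\eta_n)$ tends to $0$ in probability. Choosing suitable values of the $\eta_n$ and applying a diagonal argument, we get $\eta\in pNq$ with $\tau(\eta^*\eta)\geq\tau(q)/4$ and $D_\pi(\eta)=0$ for all $\pi$. This is the required element.
\end{proof}

\subsection{Stabilization of 2-cocycles}
For finite $K\subset\Irr$, let $e=(1_K)_r$. This is the projection of $\cH$ onto $\cH_K=\bigoplus_{\rho\in K}H_{\bar\rho}\oti H_\rho$. Put
\[
\delta_X=eW_X^*(1-e)W_Xe\in B(\cH_K)\oti B(H_X).
\]
By \eqref{eq:W}, $W_\pi^*eW_\pi=(1_K)_{r\oti\pi}$. Counting dimensions gives
\begin{equation}\label{eq:delta}
\tr(\delta_\pi)=1-\Theta_K(\pi).
\end{equation}

\begin{lem}\label{lem:stab}
Let $(\gamma,c)$ be a cocycle action on a von Neumann algebra $L$. Identify $B(\cH_K)$ with a unital subfactor $F\subset L$, and let $a\in L\oti A$ be a unitary such that $\gamma^a$ fixes $F$ pointwise. Then the entries of $c^a$ commute with $F$, and
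\[
y_X=a_X^*\,c^a_{X,\ell}\,eW_Xe
\]
defines a contraction $y\in L\oti A$ with
\[
y_X^*y_X=1-\delta_X,\qquad
|\gamma_X(y_Y)y_X-c_{X,Y}y_{X\oti Y}|^2\leq\delta_X .
\]
\end{lem}

\begin{proof}
By \eqref{eq:pert}, replacing $(\gamma,c,y)$ by $(\gamma^a,c^a,ay)$ only multiplies the last difference on the left by a unitary. So we may assume $a=1$. Since $\gamma$ fixes $F$, the pair $(\gamma,c)$ restricts to $L_0=F'\cap L$, and $L=L_0\oti F$.

Consider the unitaries $V_X=c_{X,\ell}W_X$ in $L_0\oti B(\cH)\oti B(H_X)$. By \eqref{eq:W} and the 2-cocycle identity,
\[
\gamma_X(V_Y)V_X=\gamma_X(c_{Y,\ell})c_{X,Y\oti\ell}W_YW_X=c_{X,Y}V_{X\oti Y}.
\]
As $e$ commutes with $c_{X,\ell}$, we have $y_X=eV_Xe$ and $y_X^*y_X=e-\delta_X$. Finally,
\[
c_{X,Y}y_{X\oti Y}-\gamma_X(y_Y)y_X=e\,\gamma_X(V_Y)\,c_{X,\ell}\cdot(1-e)W_Xe .\qedhere
\]
\end{proof}

\section{Intertwining argument}\label{sec:int}

\begin{lem}\label{lem:open}
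Let a Polish group $G$ act by homeomorphisms on a metric space, with continuous orbit maps. Let $x,y$ have the same orbit closure $\mathcal Y$. Suppose that, for every neighborhood $U$ of the identity, $\overline{Ux}$ and $\overline{Uy}$ are neighborhoods in $\mathcal Y$ of $x$ and $y$, respectively. Then $y\in Gx$.
\end{lem}

\begin{proof}
Fix a complete metric on $G$. Start with $U_0=V_0=G$ and $g_1=1$. Suppose that $g_n\in U_{n-1}$ and $g_nx\in\overline{V_{n-1}y}$. Choose an open set $U_n\ni g_n$ of diameter less than $2^{-n}$ with closure in $U_{n-1}$. Then $\overline{U_nx}$ is a neighborhood of $g_nx$ in $\mathcal Y$, so it contains $h_ny$ for some $h_n\in V_{n-1}$.

Exchanging the roles of $x$ and $y$, choose $V_n\ni h_n$ in the same way and find $g_{n+1}\in U_n$ with $g_{n+1}x\in\overline{V_ny}$. The sets $U_n$ and $V_n$ shrink to points $g$ and $h$. Since $h_ny\in\overline{U_nx}$, we get $hy=gx$.
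\end{proof}

Let $\cU=U(M\oti A)$ with the strong$^*$ topology, and let $G=\cU\rtimes\oInt(M)$. This is a Polish group. By a \emph{pair} we mean either $(\alpha,1)$ with $\alpha$ an action, or a modular kernel $(\alpha,w)$, or a translate of one of these under
\[
v\cdot(\alpha,w)=(\alpha^v,w^v),\qquad
\vartheta\cdot(\alpha,w)=(\vartheta\alpha\vartheta^{-1},\widetilde\vartheta(w)).
\]
The maps on $M_*$ are carried along; thus $\alpha^v(\chi)=v\alpha(\chi)v^*$. These formulas define an action of $G$ on pairs. Substitution in \eqref{eq:pert} shows that
\begin{equation}\label{eq:inner}
(\Ad s)\cdot(\alpha,w)=(s\,\alpha(s^*))\cdot(\alpha,w)\qquad\text{for }s\in U(M).
\end{equation}
Hence $\cU x$ is dense in $Gx$ for every pair $x$, in the topology we now define.

We say that $(\alpha^n,w^n)\to(\alpha,w)$ if $\alpha^n_\pi(\chi)\to\alpha_\pi(\chi)$ in norm and $w^n_{\pi,\rho}\to w_{\pi,\rho}$ strongly$^*$, for all $\chi,\pi,\rho$. This topology is metrizable. Convergence implies $\alpha_\pi^n(b)\to\alpha_\pi(b)$ strongly$^*$ for $b\in M$, because $\alpha^n_\pi(b)\alpha^n_\pi(\varphi)=\alpha^n_\pi(b\varphi)$. Together with (C1), this shows that $G$ acts by homeomorphisms with continuous orbit maps.

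\begin{thm}\label{thm:int}
Let $x,y$ be two centrally free actions, or two centrally free modular kernels of an amenable group. If $y\in\overline{\cU x}$ and $x\in\overline{\cU y}$, then $y\in Gx$.
\end{thm}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:open} at $x=(\alpha,w)$; the same proof applies to $y$. Since $\cU x$ is dense in $Gx$, it is enough to show that $Ux$ contains every point of $\cU x$ sufficiently near $x$.

If not, there are $v_n\in\cU$ with $v_nx\to x$ and $v_nx\notin Ux$. The first convergence says that $v=(v_n)$ satisfies $v_\pi\in Q_\pi$ and $w^v=w$. In case (I) we have $w=1$, and in case (II) $w$ commutes with $N$. In either case $v$ is an $\alpha$-cocycle.

Proposition \ref{prop:H1} gives a central sequence of unitaries $s_n$ with $v_n\alpha(s_n)s_n^*\to1$ along $\omega$. Thus $g_n=(v_n\alpha(s_n)s_n^*,\Ad s_n)$ tends to the identity of $G$ along $\omega$. By \eqref{eq:inner}, $g_nx=v_nx$, which is a contradiction.
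\end{proof}

\section{Classification of modular kernels}\label{sec:ker}

\begin{thm}\label{thm:ker}
Let $(\psi,w)$ and $(\psi',w')$ be centrally free modular kernels of an amenable group $\Gamma$ on a McDuff factor $M$. Suppose that they have the same obstructions and that $\psi'_p\psi_p^{-1}\in\oInt(M)$ for all $p$. Then they lie in the same $G$-orbit.
\end{thm}

\begin{proof}
By Theorem \ref{thm:int} and symmetry, it suffices to approximate $(\psi',w')$ by perturbations of $(\psi,w)$. Choose $u_p^n\in U(M)$ with $\Ad u_p^n\circ\psi_p\to\psi'_p$, and put
\[
c^n_{p,q}=w^{u^n}_{p,q}\,w'^*_{p,q}.
\]
This unitary lies in $M$ because the obstructions $d_2$ agree. Also $\Ad c^n_{p,q}\to\id$, so $c_{p,q}=(c^n_{p,q})\in N$.

The automorphism $\gamma_p=\Ad u_p\circ\tps_p$ of $\tM^\omega$ preserves $N$ and equals $\tps'_p$ on $\tM$. Since the obstructions $d_1$ agree,
\[
c_{p,q}w'_{p,q}\,c_{pq,r}w'_{pq,r}=d_1(p,q,r)\,\gamma_p(c_{q,r})\tps'_p(w'_{q,r})\,c_{p,qr}w'_{p,qr}.
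\]
As $N$ commutes with $\tM$, we can cancel the terms in $w'$. It follows that $(\gamma,c)$ is a cocycle action on $N$.

For a finite $K\subset\Gamma$, embed $F=B(\cH_K)$ unitally in $N$, and choose $a_p\in U(N)$ such that $\Ad a_p\circ\gamma_p$ fixes $F$. Apply Lemma \ref{lem:stab} along a F\o lner sequence. By \eqref{eq:delta} and a diagonal argument, we obtain unitaries $y_p\in N$ with $\gamma_p(y_q)y_p=c_{p,q}y_{pq}$. For $v_p=y_p^*u_p$ we have
\[
w^v_{p,q}=y_p^*\gamma_p(y_q^*)c_{p,q}w'_{p,q}y_{pq}=w'_{p,q}.
\]
So a unitary representing sequence satisfies $v^n\cdot(\psi,w)\to(\psi',w')$ along $\omega$.
\end{proof}

\section{Classification of actions with non-trivial modular parts}\label{sec:modular}

The \emph{modular part} $\Lambda$ of an action $\alpha$ is the set of $\pi\in\Irr$ such that $\tal_\pi$ is implemented by a unitary of $\tM\oti B(H_\pi)$. It is \emph{normal} if $\pi\oti\rho\oti\bar\pi$ decomposes within $\Lambda$ for all $\pi\in\Irr$ and $\rho\in\Lambda$. We assume this throughout the section.

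\subsection{Invariants of actions}
The first lemma is needed only to define the invariant.

\begin{lem}\label{lem:dec}
For each $\pi\in\Irr$ there are $\psi_\pi\in\Aut(M)$ and a unitary $V_\pi\in\tM\oti B(H_\pi)$ with $\tal_\pi=\Ad V_\pi\circ(\tps_\pi\oti1)$.
\end{lem}

\begin{proof}
Put $d=d(\pi)$, $D=\tM\oti B(H_\pi)$ and $B=\tal_\pi(\tM)'\cap D$. By normality, a unitary $U$ implements $\tal_{\bar\pi\oti\pi}$. Let $(f_i)$ be a basis of $B(H_{\bar\pi}\oti H_\pi)$. For $b\in D$ write $\tal_{\bar\pi}(b)=U(\sum_ix_i\oti f_i)U^*$. Applying the left inverse of $\tal_{\bar\pi}$ gives
\[
b=\sum_i\tal_\pi(x_i)\,\widetilde\Phi_{\bar\pi}(Uf_iU^*),\qquad \widetilde\Phi_{\bar\pi}(Uf_iU^*)\in B.
\]
So $D$ is spanned by $\tal_\pi(\tM)B$. Hence $B$ has center $Z$, and $\tal_\pi(Z)\subset Z$. The same holds for $\bar\pi$, so $\tal_\pi$ and $\tal_{\bar\pi}$ restrict to mutually inverse automorphisms of $Z$.

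Let $R\in H_{\bar\pi}\oti H_\pi$ be an invariant unit vector. By Frobenius reciprocity, $b\mapsto U^*\tal_{\bar\pi}(b)R$ maps $B$ bijectively onto $Z\oti H_{\bar\pi}\oti H_\pi$. Thus $B$ is a free module of rank $d^2$ over its center, which forces $B=Z\oti F$ for a unital copy $F$ of $M_d(\mathbb C)$. It follows that $F'\cap D=\tal_\pi(\tM)$. Conjugating $1\oti B(H_\pi)$ onto $F$, we get $\tal_\pi=\Ad V_0\circ(\psi_0\oti1)$ with $\psi_0\in\Aut(\tM)$.

Since $\tal_\pi$ commutes with $\theta$, the cocycle $z_t=V_0^*\theta_t(V_0)$ normalizes $\tM\oti1$, and hence its commutant $Z\oti B(H_\pi)$ in $D$. On the latter it induces an automorphism fixing the center, which is inner. So $z_t=y_tc_t$ with unitaries $y_t\in\tM$ and $c_t\in Z\oti B(H_\pi)$. We choose these to be Borel in $t$.

Then $y_s\theta_s(y_t)y_{s+t}^*$ is a 2-cocycle with values in $U(Z)$. By (C1) we may assume that $y_t$ is a cocycle, and then that $y_t=y^*\theta_t(y)$ for a unitary $y\in\tM$. Put $V_\pi=V_0y^*$. Then $V_\pi^*\theta_t(V_\pi)=c_t$, so $\Ad y\circ\psi_0$ commutes with $\theta$. It preserves $\tau_0$ by (C2), and so it is a canonical extension by (C1).
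\end{proof}

Let $[\pi]$ be the class of $\psi_\pi$ modulo the automorphisms whose canonical extension is inner. If two canonical extensions have a nonzero intertwiner in $\tM$, they have a unitary one: the common support of their intertwiners is a $\theta$-invariant central projection. Consequently $[\pi]$ is trivial exactly when $\pi\in\Lambda$, and $[\sigma]=[\rho][\pi]$ whenever $\sigma\subset\rho\oti\pi$.

The classes therefore form a group $\Gamma$. Both $\Gamma$ and the map $\pi\mapsto[\pi]$ depend only on $\Lambda$, since $[\pi]=[\rho]$ if and only if $\pi\oti\bar\rho$ decomposes within $\Lambda$. The group $\Gamma$ is amenable. Indeed, the probability measures $m_K(p)=|K|^{-1}\sum_{\rho\in K,\,[\rho]=p}d(\rho)^2$ satisfy
\[
\sum_{p\in\Gamma}\min\big(m_K(p),m_K(p[\pi])\big)\geq\Theta_K(\pi),
\]
so \eqref{eq:folner} gives Reiter's condition.

We may now choose \emph{data} $(V,\psi,w)$ for $\alpha$: a modular kernel $(\psi,w)$ of $\Gamma$ and a unitary $V\in\tM\oti A$ with $\tal_\pi=\Ad V_\pi\circ(\tps_{[\pi]}\oti1)$. Note that $\mo(\alpha_\pi)=\tps_{[\pi]}|_Z$. Writing $p=[\pi]$ and $q=[\rho]$, put
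\[
a_{\pi,\rho}=V_{\pi\oti\rho}^*V_\pi\tps_p(V_\rho)w_{p,q},\qquad c_\pi(t)=V_\pi^*\theta_t(V_\pi).
\]
These unitaries commute with $\tM$, so their entries lie in $Z$. Apply $\theta_t$ to the first formula, and expand $V_\pi\tps_p(V_\rho)\tps_p\tps_q(V_\sigma)$ in two ways. With $r=[\sigma]$, this gives
\begin{equation}\label{eq:obs}
\begin{aligned}
\theta_t(a_{\pi,\rho})&=d_2(t;p,q)\,c_{\pi\oti\rho}(t)^*a_{\pi,\rho}\,c_\pi(t)\tps_p(c_\rho(t)),\\
a_{\pi\oti\rho,\sigma}\,a_{\pi,\rho}&=d_1(p,q,r)\,a_{\pi,\rho\oti\sigma}\,\tps_p(a_{\rho,\sigma}).
\end{aligned}
\end{equation}
Thus $(a,c)$ and the module determine the obstructions of $(\psi,w)$.

Following \cite{MT}, we call $(a,c)$ equivalent to $(a',c')$ if
\begin{equation}\label{eq:equiv}
a'_{\pi,\rho}=\nu_{p,q}\,\mu_{\pi\oti\rho}\,a_{\pi,\rho}\,\tps_p(\mu_\rho^*)\mu_\pi^*,\qquad
c'_\pi(t)=c^0_p(t)\,\mu_\pi c_\pi(t)\theta_t(\mu_\pi^*)
\end{equation}
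for some $\nu_{p,q}\in U(Z)$, $\mu\in U(Z\oti A)$ and $\theta$-cocycles $c_p^0$ in $U(Z)$. The equivalence class is the invariant $[(a^\alpha,c^\alpha)]$ of Theorem \ref{A}.

Every such $(a',c')$ comes from other data for the same action. Indeed, by (C1) we can write $c_p^0(t)=u_p^*\theta_t(u_p)$ with $u_p\in U(\tM)$, and $\Ad u_p^*$ is then a canonical extension. Substitution shows that the data
\begin{equation}\label{eq:change}
V'_\pi=V_\pi\mu_\pi^*u_p,\qquad \tps'_p=\Ad u_p^*\circ\tps_p,\qquad
w'_{p,q}=\nu_{p,q}\,u_p^*\tps_p(u_q^*)w_{p,q}u_{pq}
\end{equation}
produce \eqref{eq:equiv}.

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{A}]
Using \eqref{eq:change}, choose data for $\alpha$ and $\beta$ that give the same $(a,c)$. By \eqref{eq:obs} the two kernels have the same obstructions. By (C3) they are centrally free, and $\psi^\beta_p(\psi_p^\alpha)^{-1}\in\oInt(M)$.

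Unless $M$ is of type I, it is McDuff, and Theorem \ref{thm:ker} gives $(v,\vartheta)\in G$ carrying $(\psi^\alpha,w^\alpha)$ to $(\psi^\beta,w^\beta)$. If $M$ is of type I, then $\Gamma$ is trivial, and $v=w^\beta w^{\alpha*}$, $\vartheta=\id$ will do.

Replace $\alpha$ and its data by their conjugates under $\vartheta$. Then apply \eqref{eq:change} with $u=v^*$ and $\mu=\nu=1$. Neither step changes $(a,c)$, since $\widetilde\vartheta$ fixes $Z$ and $\theta$ fixes $v$. The two actions now share one kernel $(\psi,w)$.

The unitary $y=V^\beta V^{\alpha*}$ is fixed by $\theta$, so it lies in $M\oti A$, and $\beta=\Ad y\circ\alpha$. It is an $\alpha$-cocycle, because
\begin{align*}
y_\pi\alpha_\pi(y_\rho)&=V^\beta_\pi\tps_p(V^\beta_\rho)\,\big(V_\pi^\alpha\tps_p(V^\alpha_\rho)\big)^*\\
&=V^\beta_{\pi\oti\rho}a_{\pi,\rho}w_{p,q}^*\,\big(V^\alpha_{\pi\oti\rho}a_{\pi,\rho}w_{p,q}^*\big)^*=y_{\pi\oti\rho}.\qedhere
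\end{align*}
\end{proof}

\begin{rem}\label{rem:McDuff}
Injectivity was used only through (C3). So the conclusion holds on any McDuff factor, provided that data with equal $(a,c)$ can be chosen so that both kernels are centrally free and $\psi_p^\beta(\psi^\alpha_p)^{-1}\in\oInt(M)$.

Some condition of this kind is necessary. Let $M=R\oti L(\mathbb F_2)$, where $R$ is the hyperfinite II$_1$ factor. Let $s$ exchange the two free generators, and let $t$ be an outer involution of $R$. The actions of $\mathbb Z/2\mathbb Z$ given by $\id\oti s$ and $t\oti\id$ both have trivial modular part, trivial module and trivial invariant. Since $L(\mathbb F_2)$ is full, central sequences of $M$ lie asymptotically in $R$ \cite{C2}. Hence the first action is centrally trivial, while the second is not. They are not cocycle conjugate.
\end{rem}

\section{Classification of centrally free actions}\label{sec:free}

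\subsection{Approximation by perturbations}

\begin{prop}\label{prop:dense}
Let $\alpha,\beta$ be actions on a McDuff factor $M$ such that $\alpha_{\bar\rho}\beta_\rho$ is approximately inner for every $\rho\in\Irr$. Then $(\beta,1)\in\overline{\cU\cdot(\alpha,1)}$.
\end{prop}

\begin{proof}
Fix a finite $K\subset\Irr$. Let $\Xi=\bigoplus_{\rho\in K}\alpha_{\bar\rho}\beta_\rho$, the restriction of $\alpha_\ell\beta_r$ to $\cH_K$. By hypothesis there is a unitary $u\in M^\omega\oti B(\cH_K)$ with $u\,\Xi(\chi)u^*=\chi\oti1$ for all $\chi\in M_*$.

Identify $B(\cH_K)$ with a unital subfactor $F\subset N$ that commutes with the entries of $u$. As $F$ also commutes with $M_*$, we may regard $u$ as an element of $M^\omega$ and $\Xi(\chi)$ as a functional on $M^\omega$. Then $u\,\Xi(\chi)u^*=\chi$.

The algebra $Q_\pi$ of Section \ref{sec:coh}, whose definition does not involve freeness, contains $F\oti1$ and $\alpha_\pi(F)$. So there are unitaries $a_\pi\in Q_\pi$ such that $\alpha^a$ fixes $F$. The perturbed 2-cocycle is $c^a_{X,Y}=a_X\alpha_X(a_Y)a_{X\oti Y}^*$, and each of its factors commutes with $\alpha_{X\oti Y}(M_*)$. Let $y$ be given by Lemma \ref{lem:stab} for $(\alpha,1)$ on $M^\omega$. We claim that
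\begin{equation}\label{eq:y}
y_X\,\Xi(\beta_X(\chi))=\alpha_X(\Xi(\chi))\,y_X .
\end{equation}
Indeed, by \eqref{eq:W}, $eW_Xe$ intertwines $\Xi(\beta_X(\chi))=\alpha_\ell\beta_{r\oti X}(\chi)$ with $\alpha_{X\oti\ell}\beta_r(\chi)$. The latter commutes with $c^a_{X,\ell}$. It equals $a_X\alpha_X(\Xi(\chi))a_X^*$, since $\alpha^a$ fixes $F$ and agrees with $\alpha$ on $M_*$. This proves \eqref{eq:y}.

Put $z_X=\alpha_X(u)y_Xu^*$. Then \eqref{eq:y} and Lemma \ref{lem:stab} give
\begin{gather*}
z_X\beta_X(\chi)=\alpha_X(\chi)z_X,\qquad 1-z_X^*z_X=u\delta_Xu^*,\\
|\alpha_X(z_Y)z_X-z_{X\oti Y}|^2\leq u\delta_Xu^*.
\end{gather*}
The error term is small in a faithful functional that does not depend on $K$. Namely, \eqref{eq:predual} and \eqref{eq:delta} give
\[
\beta_{\pi\oti\rho}(\varphi)(u\delta_\pi u^*)=\Xi(\beta_{\pi\oti\rho}(\varphi))(\delta_\pi)=d(\pi)d(\rho)(1-\Theta_K(\pi)).
\]
Let $K$ run through a F\o lner sequence. A diagonal argument produces an isometry $z\in M^\omega\oti A$ with
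\[
z\beta(\chi)=\alpha(\chi)z\quad(\chi\in M_*),\qquad \alpha_X(z_Y)z_X=z_{X\oti Y}.
\]
It is unitary, since $\alpha_\pi(\varphi)(z_\pi z_\pi^*)=\beta_\pi(\varphi)(z_\pi^*z_\pi)=d(\pi)$. So $v=z^*$ is an $\alpha$-cocycle with $v\alpha(\chi)v^*=\beta(\chi)$. A unitary representing sequence satisfies $v_n\cdot(\alpha,1)\to(\beta,1)$ along $\omega$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:free}
Let $\alpha,\beta$ be centrally free actions on a McDuff factor. If $\alpha_{\bar\rho}\beta_\rho$ and $\beta_{\bar\rho}\alpha_\rho$ are approximately inner for all $\rho\in\Irr$, then $\alpha$ and $\beta$ are strongly cocycle conjugate.
\end{thm}

\begin{proof}
By Proposition \ref{prop:dense} and Theorem \ref{thm:int}, $(\beta,1)=(v,\vartheta)\cdot(\alpha,1)$ for some $(v,\vartheta)\in G$. The first component of this equality says that $\beta=\Ad v\circ\vartheta\alpha\vartheta^{-1}$. The second says that $v$ is a cocycle.
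\end{proof}

This contains the McDuff version in \cite[Section 6]{MT}. There $\alpha_\pi$ and $\beta_\pi$ are assumed to be approximately inner modulo one homomorphism $\Irr\to\Aut(M)$, and that homomorphism cancels in $\alpha_{\bar\rho}\beta_\rho$.

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $\hG$ is nontrivial. Then $M$ is not of type I, so it is McDuff.

We first show that $\tal$ is free. Let $\pi\neq\btr$, and let $b\in\tM\oti B(H_\pi)$ satisfy $bx=\tal_\pi(x)b$ for $x\in\tM$. Since $N$ commutes with $\tM$, every central sequence $(x_n)$ of $M$ satisfies $(\alpha_\pi(x_n)-x_n)b\to0$ strongly along $\omega$. Represent $\tM\oti B(H_\pi)$ faithfully and normally, and consider the vectors on which all the sequences $\alpha_\pi(x_n)-x_n$ tend to $0$. They form a closed subspace that contains the range of $b$ and is invariant under the commutant of $M\oti B(H_\pi)$. Its projection thus lies in $M\oti B(H_\pi)$, and vanishes by central freeness. Hence $b=0$.

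A free action maps the center onto itself \cite[Lemma 2.9]{MT1}, so $\mo(\alpha_\pi)$ exists. Since $\btr\subset\bar\pi\oti\pi$, we have $\mo(\alpha_{\bar\pi})=\mo(\alpha_\pi)^{-1}$.

Now suppose that $\alpha$ and $\beta$ have the same module. Then the canonical extensions of $\alpha_{\bar\rho}\beta_\rho$ and $\beta_{\bar\rho}\alpha_\rho$ fix $Z$. If $M$ is infinite, these maps are approximately inner by (C2) and (C4). If $M$ is of type II$_1$, freeness makes $\alpha_\pi$ and $\beta_\pi$ irreducible, so their left inverses preserve the trace. The two maps are then approximately inner because any two unital embeddings of the hyperfinite factor into a II$_1$ factor are approximately unitarily equivalent. In both cases Theorem \ref{thm:free} applies.
\end{proof}

\end{document}
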